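\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\IDer}{IDer}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}[1]{\langle #1\rangle}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
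\newtheorem{Problem}[Theorem]{Problem}
\numberwithin{equation}{section}

\title{\bf Finite determinacy of ideals\\ in arbitrary complete local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greuel and Pham characterized the finitely contact determined ideals of a power series ring over an infinite field. We characterize them in every complete Noetherian local ring $R$, which may be singular, non-reduced or of mixed characteristic. The quotient $R/I$ is unchanged, up to isomorphism, by small perturbations of the generators of $I$ if and only if every deformation of these generators becomes locally trivial on the punctured spectrum after a fixed base change $t\mapsto t^q$.

In residue characteristic $0$ one can take $q=1$. The condition then says that a relative Tjurina number is finite, and it implies that the isomorphisms can be realized by automorphisms of $R$. The same holds for isolated singularities in any characteristic. Over a field $K$ of characteristic $p>0$ it holds for all $R$ if and only if $[K:K^p]=\infty$.
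\end{abstract}

\section{Introduction}

We fix a complete Noetherian local ring $\Lambda$ with residue field $K$ of characteristic $p\ge0$, and put
\[P:=\Lambda[[x_1,\dots,x_s]],\qquad R:=P/\id h,\]
where $h$ is a finite column of non-units of $P$. The maximal ideal of either ring is written $\m$, and $\ord$ is the $\m$-adic order. By Cohen's theorem every complete Noetherian local ring has this form, with $\Lambda$ a field or a discrete valuation ring. We set $\cQ:=\{1,p,p^2,\dots\}$ if $p>0$ and $\cQ:=\{1\}$ if $p=0$.

Let $I\subset R$ be generated by the entries of a column $f\in\m P^m$, $m\ge1$. We call $I$ {\it contact $k$-determined} if $R/\id g\cong R/I$ as $\Lambda$-algebras for all $g\in f+\m^{k+1}P^m$. If the isomorphism can always be induced by a $\Lambda$-automorphism of $R$, we call $I$ {\it embedded $k$-determined}. We say {\it finitely determined} if this holds for some $k$. The generators need not be minimal. For $R=K[[{\bf x}]]$ and minimal generators both notions agree with that of \cite{GP19}.

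\begin{Theorem}[{\cite[Theorem 4.6]{GP19}}]\label{GP}
Let $R=K[[{\bf x}]]$ with $K$ infinite, let $f$ generate $I$ minimally, and let $\dim R/I>0$. Then finite contact determinacy of $I$, finiteness of its Tjurina number, and the property of defining an isolated complete intersection singularity are equivalent.
\end{Theorem}

Over $\mathbb R$ and $\mathbb C$ this goes back to Mather \cite{Mat68}. Svoray \cite{Sv26} extended it to finite fields and proved the conjecture of \cite{GP19} on matrices over $K[[{\bf x}]]$. For more general rings there are determinacy criteria for group actions in \cite{CS97} and \cite{BGK22}, and a determinacy theorem for power series over a complete local ring in \cite{Sv25}. The weaker property that the Hilbert function of $R/I$ is unchanged by small perturbations is studied in \cite{ST96} and \cite{MQS20}.

Our aim is to remove every assumption on $R$ from Theorem \ref{GP}. There are two difficulties. The proofs of necessity in \cite{GP19} and \cite{Sv26} perturb $f$ to a column with finite Tjurina number, and on a singular $R$ there may be no such column. Moreover, an isomorphism between two quotients need not lift to $R$.

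A {\it deformation} of $f$ is an element $f_t\in f+\id tP[[t]]^m$, where $t=(t_1,\dots,t_d)$. It is {\it trivial at} a prime $\p\subset P$ if for each $n$ there are a matrix $B$ and a vector $\xi$ with entries in $\id tP_\p[t]$ such that
\begin{equation}\label{triv}
(1+B)\binom{h({\bf x}+\xi)}{f({\bf x}+\xi)}\equiv\binom{h}{f_t}\mod\id t^n.
\end{equation}
The left side is defined by Taylor expansion. We write $t^q=(t_1^q,\dots,t_d^q)$. The first main result is a criterion of Mather--Gaffney type (cf.\ \cite{Wal81}).

\begin{Theorem}\label{A}
For any $R$ and $I$ the following are equivalent:
\begin{enumerate}
\item $I$ is finitely contact determined.
\item There is $q\in\cQ$ such that, for every deformation $f_t$ of $f$, the deformation $f_{t^q}$ is trivial at every prime $\p\ne\m$.
\end{enumerate}
\end{Theorem}

For $q=1$ the condition is numerical. Let $\IDer(R)$ be the module of {\it integrable} derivations, that is, of those $\partial$ for which there is a $\Lambda$-algebra map $R\to R[[u]]$, $a\mapsto a+u\,\partial a+\cdots$. For $p=0$ these are all $\Lambda$-derivations. The {\it relative Tjurina number} is
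\[\tau_R(I):=\operatorname{length}\ R^m\big/\big(IR^m+\IDer(R)f\big).\]
For a prime $\p$ of $R$ with residue field $\kappa(\p)$, let $r(\p)$ be the dimension of the subspace of $\kappa(\p)^s$ spanned by the vectors $(\partial x_1,\dots,\partial x_s)$, $\partial\in\IDer(R)$.

\begin{Theorem}\label{B}
Assume that $p=0$, or that $[K:K^p]=\infty$, or that
\begin{equation}
r(\p)\ge\dim R/\p-1\quad\text{for all primes }\p\ni p\text{ of $R$ with }\dim R/\p>m.\tag{H}
\end{equation}
Then the following are equivalent:
\begin{enumerate}
\item $I$ is finitely contact determined.
\item $I$ is finitely embedded determined.
\item $\tau_R(I)<\infty$.
\item $f+t=(f_1+t_1,\dots,f_m+t_m)$ is trivial at every prime $\p\neq\m$.
\end{enumerate}
The implications $4\Leftrightarrow3\Rightarrow2\Rightarrow1$ need no assumption. If 3 holds and $I\neq0$, then $I$ is embedded $(2\tau_R(I)-\ord(I)+2)$-determined.
\end{Theorem}

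The main point is $1\Rightarrow3$. In characteristic $0$ the equivalence $2\Leftrightarrow3$ is of the known kind treated in \cite{BGK22}. The bound has the same form as in \cite{GP19}, and we make no attempt to optimize it.

Call $R$ {\it smooth at} $\p$ if $\id hP_\p$ is generated by $c$ elements whose Jacobian matrix has rank $c$ modulo $\p$, for some $c$. The next statement contains Theorem \ref{GP} and its extension to finite fields.

\begin{Corollary}\label{C}
Let $\Lambda$ be a field or a complete discrete valuation ring. If $R$ is smooth at all $\p$ with $\dim R/\p>m$, then {\rm(H)} holds. If $R$ is smooth at all $\p\ne\m$, then $I$ is finitely contact determined if and only if
\[\rank\Jac(h,f)=\rank\Jac(h)+m\]
modulo every prime $\p\neq\m$ containing $I$. For $R=\Lambda[[{\bf x}]]$ this says that $I$ and the $m\times m$ minors of $\Jac(f)$ generate an ideal containing a power of $\m$.
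\end{Corollary}

The list of fields in Theorem \ref{B} cannot be enlarged, and the base change in Theorem \ref{A} cannot be omitted.

\begin{Theorem}\label{D}
Let $\Lambda=K$ be any field with $p>0$ and $[K:K^p]<\infty$. Each of the implications $1\Rightarrow2$ and $2\Rightarrow3$ of Theorem \ref{B} fails for a principal ideal in some domain $R$.
\end{Theorem}

\begin{Problem}
These domains are not normal. Does $1\Rightarrow3$ hold for all normal $R$?
\end{Problem}

Section \ref{s2} studies an increasing chain of tangent images. In section \ref{s3} we show that its last member approximates the orbit $\m$-adically, and deduce the necessary condition for finite determinacy. Section \ref{s4} contains the proofs of the statements above.

\section{Higher tangent images of column matrices}\label{s2}

In this section and the next, $M:=P^r$ and $F\in\m M$ is a fixed column. The group $G:=GL(r,P)\rtimes Aut_\Lambda(P)$ acts on $M$. Put $L:=Mat(r,r,P)\oplus P^s$. For $\delta=(B,\xi)$ we write $1+\delta$ for the operator $H\mapsto(1+B)H({\bf x}+\xi)$. It lies in $G$ if $\delta\in\m^2L$. Congruences between operators refer to $\delta$.

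The operators with $\delta\in\id tL[[t]]$ form a group $\Gamma_t$, which acts $\Lambda[[t]]$-linearly on $M[[t]]$ and trivially modulo $\id t$. If the entries of $\delta$ and $\delta'$ lie in ideals $\fb$ and $\fb'$ generated by monomials in $t$, then $(1+\delta)(1+\delta')\equiv1+\delta+\delta'$ modulo $\fb\fb'$. We put $\Delta(\gamma):=\gamma F-F$. Then
\begin{equation}\label{cocycle}
\Delta(\gamma\gamma')=\Delta(\gamma)+\gamma\Delta(\gamma').
\end{equation}
We may substitute for $t$ a tuple $b$ of series over $P$ without constant term in other parameters, or a tuple of elements of $\m^2$. In both cases $\Delta(\gamma(b))=\Delta(\gamma)(b)$. The letter $u$ always denotes a single parameter.

A deformation $\cF\in F+\id tM[[t]]$ is {\it trivial} if $\cF\in\Gamma_tF$. It is {\it trivial at} $\p$ if for each $n$ there are $w\in P\smallsetminus\p$ and $\gamma\in\Gamma_t$ with $\cF(wt)\equiv\gamma F$ modulo $\id t^n$. Rescaling $t$ clears denominators, so this agrees with \eqref{triv}.

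\begin{Definition}
A {\it lift} of $\delta\in L$ is an element $1+u\delta+\cdots$ of $\Gamma_u$. For $n\ge1$ let $V_n$ be the set of all $\delta$ having a lift $\gamma$ with $\Delta(\gamma)\in u^nM[[u]]$. Let $V_\infty$ be the set of those having a lift with $\Delta(\gamma)=0$. The {\it $n$-th tangent image} is
\[T_n:=\{\eps\in M\mid\Delta(\gamma)\equiv u^n\eps\bmod u^{n+1}\text{ for some }\gamma\in\Gamma_u\}.\]
We put $T_1^-:=0$, and $T_q^-:=T_{q/p}$ for $1<q\in\cQ$.
\end{Definition}

Products and the substitutions $u\mapsto au$ show that $V_n$ is a $P$-module and that $T_n$ is a group with $a^nT_n\subset T_n$ for $a\in P$. In particular $T_n$ is stable under division by integers which are units in $P$. Also $T_n\subset T_{kn}$. The module $T_1$ is the extended tangent image of \cite{GP19}.

The $V_n$ correspond to modules of Hasse--Schmidt integrable derivations, and the $T_n$ to Miyamoto's obstruction modules \cite{Mi25a}. Propositions \ref{structure} and \ref{stable} are versions of results of Tirado Hern\'andez \cite{Ti19} (leaps occur only at powers of $p$) and of Miyamoto \cite{Mi25a,Mi25b} (structure of obstructions and finiteness of leaps, for algebras essentially of finite type). We prove them in the form needed here.

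For a monomial $\mu\ne1$ in $t$, let $q(\mu)$ be the largest $q\in\cQ$ such that $\mu$ is a $q$-th power.

\begin{Proposition}\label{structure}
\begin{enumerate}
\item $V_n=V_{n+1}$ for $n\notin\cQ$.
\item Let $q\in\cQ$. If $\gamma$ lifts $\delta$ and $\Delta(\gamma)=u^q\eps+\cdots$, put $\theta_q(\delta):=\eps+T_q^-$. This defines an additive surjection $\theta_q:V_q\to T_q/T_q^-$ with kernel $V_{q+1}$, and $\theta_q(a\delta)=a^q\theta_q(\delta)$. Moreover $qT_q\subset T_1$.
\item Let $\gamma\in\Gamma_t$. If no proper divisor of $\mu$ occurs in $\Delta(\gamma)$, then the coefficient of $\mu$ in $\Delta(\gamma)$ lies in $T_{q(\mu)}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We begin with an observation.

$(*)$ If $\gamma$ lifts $\delta$ and $\Delta(\gamma)=u^n\eps+\cdots$, with $\eps\in T_k$ for a proper divisor $k$ of $n$, then $\delta\in V_{n+1}$.

\noindent Indeed, multiply $\gamma$ by $\eta(u^{n/k})$, where $\Delta(\eta)=-u^k\eps+\cdots$.

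\textit{Step 1:} Let $\gamma,\mu$ be as in 3. We compute modulo the monomials not dividing $\mu$. Removing terms in order of increasing degree, write
\[\gamma\equiv\prod_{1\ne\lambda\mid\mu}\eta_\lambda(\lambda),\]
where $\eta_\lambda\in\Gamma_u$ lifts some $\delta_\lambda$. At each step the lift is at our disposal. Let $\ell_\lambda$ be the minimum of $\deg\mu+1$ and the $u$-order of $\Delta(\eta_\lambda)$, and choose the lift so that $\ell_\lambda$ is maximal. If $\gamma\equiv1$ modulo $\id t^2$, the factors with $\deg\lambda=1$ are omitted.

Call $\lambda$ {\it active} if $\lambda^{\ell_\lambda}\mid\mu$. In this case $\delta_\lambda\in V_{\ell_\lambda}\smallsetminus V_{\ell_\lambda+1}$, and we write $\eps_\lambda$ for the leading coefficient of $\Delta(\eta_\lambda)$.

Assume that $\ell_\lambda\in\cQ$ for all active $\lambda$. Then $\eps_\lambda\in T_{\ell_\lambda}\smallsetminus T_{\ell_\lambda}^-$ by $(*)$. Let $\mu'$ be minimal under divisibility among the $\lambda^{\ell_\lambda}$ with $\lambda$ active. By \eqref{cocycle} its coefficient in $\Delta(\gamma)$ is the sum of the $\eps_\lambda$ with $\lambda^{\ell_\lambda}=\mu'$. The $\ell_\lambda$ in this sum are distinct, so the term with the largest one cannot cancel. Hence $\mu'=\mu$. Whether or not there is an active $\lambda$, the coefficient of $\mu$ is therefore
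\begin{equation}\label{sum}
\sum_{\lambda^{\ell_\lambda}=\mu}\eps_\lambda\ \in T_{q(\mu)}.
\end{equation}

\textit{Step 2:} We prove 1 by induction on $n$. Let $n\notin\cQ$ and $q=q(u^n)$, and let $\gamma$ lift $\delta$ with $\Delta(\gamma)=u^n\eps+\cdots$. The element $\gamma'=\gamma(t_1)^{-1}\gamma(t_2)^{-1}\gamma(t_1+t_2)$ is $\equiv1$ modulo $\id t^2$, and
\[\Delta(\gamma')\equiv\big((t_1+t_2)^n-t_1^n-t_2^n\big)\eps\mod\id t^{n+1}.\]
Apply Step 1 to $\gamma'$ and $\mu=t_1^qt_2^{n-q}$. Every active $\lambda$ has $\ell_\lambda<n$, so $\ell_\lambda\in\cQ$ by induction. Thus $\binom nq\eps\in T_q$. As $\binom nq$ is a unit, $(*)$ gives $\delta\in V_{n+1}$. This proves 1. The assumption in Step 1 therefore always holds, which proves 3.

\textit{Step 3:} If $\gamma\equiv1$ modulo $u^2$ and $\Delta(\gamma)=u^q\eps+\cdots$, then $\eps\in T_q^-$ by \eqref{sum}. So $\theta_q$ is well defined. It is clearly additive, semilinear and onto, and its kernel is $V_{q+1}$ by $(*)$. For $q>1$, computing $\theta_q(p\delta)$ in two ways gives $(p^q-p)T_q\subset T_q^-$. Hence $pT_q\subset T_q^-$ and $qT_q\subset T_1$.
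\end{proof}

The groups $T_q$ need not be $P$-modules, so we require a substitute for the Artin--Rees lemma. For a ring $A$ let $A^{(q)}$ be the subring generated by the $q$-th powers. If $E$ is an $A^{(q)}$-submodule of an $A$-module, we say that $\eps$ {\it lies in $E$ at $\p$} if $w^q\eps\in E$ for some $w\notin\p$.

\begin{Lemma}\label{AR}
Let $(A,\m)$ be a complete Noetherian local ring of residue characteristic $p$, let $X$ be a finite $A$-module, and let $q\in\cQ$. Let $E_1\subset\dots\subset E_q=E$ be subgroups of $X$, indexed by the $q'\le q$ in $\cQ$. Assume that $E_{q'}$ is an $A^{(q')}$-module. For $q'>1$ assume that $E_{q'}/E_{q'/p}$ is a Noetherian $A^{(q')}$-module killed by $p$. Then:
\begin{enumerate}
\item For each prime $\p$ there is $a\notin\p$ with $a^q\eps\in E$ for all $\eps$ lying in $E$ at $\p$.
\item For each ideal $\fa$ there is $c$ such that, for all $n$, every element of $E\cap\fa^nX$ is a sum of terms $b^{q'}\eps$ with $\eps\in E_{q'}$, $b\in\fa^l$ and $q'l\ge n-c$.
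\item For large $c$, an element of $\m^cX$ which lies in $E$ at all $\p\ne\m$ belongs to $E$.
\item Let $\eps\in X$. If for all $y\in\m$ and all $k$ there is $n$ with $y^{qn}\eps\in E+\m^{qn+k}X$, then $\eps$ lies in $E$ at all $\p\ne\m$.
\end{enumerate}
By Proposition \ref{structure}.2 this applies to $T_1\subset\dots\subset T_q\subset M$.
\end{Lemma}

\begin{proof}
\textit{Step 1: $E=E_1$.} Here 1--3 are standard. In 4, let $\bar\eps$ be the class of $\eps$ in $X/E$. The Artin--Rees lemma gives, for each $y\in\m$, an $n$ with $y^n\in\m^{n+1}+\Ann\bar\eps$. So the graded ring of $A/\Ann\bar\eps$ is generated by nilpotent elements, and $A\bar\eps$ has finite length.

\textit{Step 2: Extensions.} Let $X'\subset X$ be a submodule and $X''=X/X'$. The induced chains in $X'$ and $X''$, with last terms $E'$ and $E''$, satisfy the hypotheses. Suppose the lemma holds for both.

For 1, multiply the two elements $a$. For 2, express the image in $X''$ as a sum of the required kind and subtract a lift of this sum. The remainder lies in $E'\cap\fa^{n-c}X\subset E'\cap\fa^{n-c'}X'$, where 2 applies again. The same subtraction shows, for some $c$ and all $n\ge c$,
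\begin{equation}\label{ext}
X'\cap(E+\m^nX)\subset E'+\m^{n-c}X'.
\end{equation}
In 3, the statement for $X''$ and \eqref{ext} show that the element is congruent modulo $E$ to an element of high order in $X'$. Now use 3 for $X'$. In 4, the statement for $X''$ gives $w^q\eps\in E+\eps'$ with $w\notin\p$ and $\eps'\in X'$. By \eqref{ext}, $\eps'$ satisfies the hypothesis of 4 in $X'$.

\textit{Step 3:} We use induction on $q$ and, for fixed $q$, on $\dim X$. A prime filtration reduces us to the case where $X=A$ is a domain. If $E_1\ne0$, apply Step 2 with $X'=E_1$. So assume $E_1=0\ne E$. Then $A$ has characteristic $p$, and $E$ spans a finite dimensional space over the fraction field of $A':=A^{(p)}$. Let $X_1$ be the intersection of $A$ with this span. For the proof of 4, include $\eps$ in the span.

The ring $A$ is finite over a power series ring $S=k[[z]]$ over a field, and it embeds in a free $S$-module. Expansion in a basis of $k$ over $k^p$ and in the monomials with exponents $<p$ embeds $S$ in a product of copies of $S':=S^{(p)}$. Thus the $S'$-linear forms $A\to S'$ separate points. Since $X_1$ has finite rank, some $S'$-linear map $\rho:A\to(S')^e$ is injective on $X_1$. The map
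\[A\to\Hom_{S'}(A',(S')^e),\qquad v\mapsto(b\mapsto\rho(bv)),\]
is $A'$-linear, is injective on $X_1$, and has a finite $A'$-module as target. Hence $X_1$ is finite over $A'$. Put $\fb=\{a^p\mid a\in\fa\}$. As $\fa^n\subset\fb^{\lfloor n/p\rfloor-c}A$ for some $c$, the Artin--Rees lemma in the target gives
\[X_1\cap\fa^n\subset\fb^{\lfloor n/p\rfloor-c'}X_1.\]
An element lying in $E$ at some prime belongs to $X_1$. All four claims now follow from the induction hypothesis for the ring $A'$, the module $X_1$ and the shorter chain $E_p\subset\dots\subset E_q$. (If $A$ is a field, 3 is trivial.)
\end{proof}

\begin{Lemma}\label{correct}
Let $\fa\subset P$ be an ideal and $k\ge1$.
\begin{enumerate}
\item Let $q\in\cQ$. If $n$ is large enough, then for every $\eps\in T_q\cap\fa^nM$ there is $\eta\in\Gamma_u$ with $\eta\equiv1$ modulo $\fa^k$ and $\Delta(\eta)\in u^q\eps+u^{q+1}\fa^nM[[u]]$.
\item For each $n$ there is $N$ with the following property. Every $\gamma\in\Gamma_u$ with $\Delta(\gamma)\equiv0$ modulo $\fa^N+\id{u^n}$ is congruent modulo $\fa^k$ to some $\gamma'\in\Gamma_u$ with $\Delta(\gamma')\equiv0$ modulo $u^n$.
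\end{enumerate}
\end{Lemma}

\begin{proof}
1. Write $\eps=\sum b_i^{q_i}\eps_i$ as in Lemma \ref{AR}.2, and choose $\eta_i$ with $\Delta(\eta_i)=u^{q_i}\eps_i+\cdots$. Obtain $\eta$ by substituting $t_i=b_iu^{q/q_i}$ in $\prod\eta_i(t_i)$. With $l=\lceil(n-c)/q\rceil$ we have $\eta\equiv1$ modulo $\fa^l$ and $\Delta(\eta)-u^q\eps\in u^{q+1}\fa^{n-c+l}M[[u]]$. It suffices that $l\ge\max(k,c)$.

2. The case $n=1$ is trivial. To pass from $n$ to $n+1$, use the case $n$ with a large $k'\ge k$ in place of $k$, and take $N\ge k'$. We get $\gamma'\equiv\gamma$ modulo $\fa^{k'}$ with $\Delta(\gamma')=u^n\eps+\cdots$. Here $\eps\in T_q\cap\fa^{k'}M$, where $q=q(u^n)$. Apply 1 to $-\eps$ and replace $\gamma'$ by $\eta(u^{n/q})\gamma'$.
\end{proof}

In the next two proofs we use that an element of $\Gamma_t$ which is $\equiv1$ modulo $\fa$ preserves every $\fa^nM[[t]]$.

\begin{Proposition}\label{stable}
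There is $q_0\in\cQ$ with $V_{q_0+1}=V_\infty$. Consequently $T_q=T_{q_0}$ for all $q\ge q_0$ in $\cQ$.
\end{Proposition}

\begin{proof}
The supports of the modules $V_n/V_\infty$ decrease, so they are eventually equal to a closed set $Z$. We must show $Z=\emptyset$. Otherwise let $\p$ be minimal in $Z$. Then $(V_n/V_\infty)_\p$ has finite length for large $n$. So there is $q\in\cQ$ such that $(V_n)_\p$ is constant for finite $n>q$. By Proposition \ref{structure}.2, every element of every $T_{q'}$, $q'\in\cQ$, lies in $T_q$ at $\p$. Take $a\notin\p$ as in Lemma \ref{AR}.1 for $T_q$. Then $T_{q'}\cap a^qM\subset T_q$ for all $q'\in\cQ$.

Choose $n\ge q$ so large that Lemma \ref{correct}.1 applies to $\fa=\id a$, $k=1$ and all exponents $\le q$. Let $\delta\in V_{q+1}$. Substituting $a^nu$ for $u$ in a suitable lift gives a lift $\gamma$ of $a^n\delta$ with $\Delta(\gamma)\in u^ja^nM[[u]]$, where $j=q+1$.

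Suppose we have such a lift for some $j>q$. The coefficient $\eps$ of $u^j$ lies in $T_{q'}\cap a^nM$, where $q'=\min(q(u^j),q)$. Apply Lemma \ref{correct}.1 to $-\eps$. Then $\eta(u^{j/q'})\gamma$ is such a lift for $j+1$, because $j/q'\ge2$. These lifts converge $u$-adically. Hence $a^nV_{q+1}\subset V_\infty$, which contradicts $\p\in Z$.
\end{proof}

We fix such a $q_0$ and put $T:=T_{q_0}$.

\begin{Proposition}\label{small}
There is $c\ge1$, depending only on the orbit $GF$, such that every deformation $\cF\in F+\id t\m^cM[[t]]$ which is trivial at all $\p\ne\m$ is trivial.
\end{Proposition}

\begin{proof}
Take $c$ large enough for Lemma \ref{AR}.3 and for Lemma \ref{correct}.1 (with $\fa=\m$, $k=1$, $n=c$), for all $q\le q_0$. Suppose that $\gamma\equiv1$ modulo $\m$, that $\Delta(\gamma)\in\m^cM[[t]]$, and that
\[\cF-\gamma F\equiv\sum_{\deg\mu=j}\mu\,\eps_\mu\mod\id t^{j+1}.\]
For $j=1$ we may take $\gamma=1$. Given $\p\ne\m$, choose $w\notin\p$ and $\gamma_1$ with $\cF(wt)\equiv\gamma_1F$ modulo $\id t^{j+1}$. Then $\Delta(\gamma(wt)^{-1}\gamma_1)\equiv w^j\sum\mu\eps_\mu$. By Proposition \ref{structure}.3, $\eps_\mu$ lies in $T_{q_\mu}$ at $\p$, where $q_\mu=\min(q(\mu),q_0)$. As $\eps_\mu\in\m^cM$, it belongs to $T_{q_\mu}$.

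Let $\eta_\mu$ be given by Lemma \ref{correct}.1 for $\eps_\mu$. Then $\gamma\prod\eta_\mu(\mu^{1/q_\mu})$ has the same properties for $j+1$. The process converges $t$-adically and trivializes $\cF$.

Finally, $G$ normalizes $\Gamma_t$ and preserves the hypotheses, so the same $c$ serves for the whole orbit.
\end{proof}

\section{A necessary finite determinacy criterion}\label{s3}

We use strong Artin approximation.

\begin{Theorem}[{\cite{PP75}, \cite[Theorem 7.1]{DL80}}]\label{SAP}
Let $\Phi$ be a finite system of equations in $P[[Y]][Z]$. For each $j$ there is $n$ such that every solution modulo $\m^n$, with $Y_i\in\m$ and $Z_i\in P$, is congruent modulo $\m^j$ to an exact solution.
\end{Theorem}

This is usually stated without $Z$ and with $\Lambda$ a field or a discrete valuation ring. To reduce to that case, present $P$ as a quotient of such a power series ring and add unknowns $Z_i$ for the relations. Then replace each $Z_i$ by its products with a regular system of parameters, subject to the Koszul relations.

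For sequences of integers write $\alpha\gg\beta$ if $\alpha-\beta\to\infty$, and $\alpha\gtrsim\beta$ if $\alpha-\beta$ is bounded below. The symbol $\m^{\gg\beta}$ means $\m^\alpha$ for some $\alpha\gg\beta$. We suppress the index of a sequence and discard initial terms freely.

\begin{Proposition}\label{tangent}
Let $F'$ be a sequence in $GF$ with $\ord(F'-F)\ge n$, where $n\to\infty$. Then $F'-F\in T+\m^{\gg n}M$.
\end{Proposition}

\begin{proof}
Write $F'=\gamma F$. Theorem \ref{SAP}, applied to $Z\cdot F(Y)=F$, shows that $\gamma$ is congruent modulo $\m^j$ to an element of the stabilizer of $F$, where $j\to\infty$. So we may assume
\begin{equation}\label{near}
\gamma=1+\delta,\qquad\delta\in\m^jL,\qquad j\to\infty.
\end{equation}

\textit{Step 1: A factorization.} Let $q\in\cQ\cup\{\infty\}$. Choose generators $\delta_i$ of $V_q$ and lifts $\eta_i$ with $\Delta(\eta_i)=u^q\eps_i+\cdots$, or with $\Delta(\eta_i)=0$ if $q=\infty$. Let $c\ge1$ be an Artin--Rees constant for $V_q\subset L$. Suppose that $j$ is large and
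\[\delta\in\m^jL\cap(V_q+\m^{j'}L),\qquad j\le j'\le2(j-c).\]
Then $\delta\equiv\sum b_i\delta_i$ modulo $\m^{j'}$ with $b_i\in\m^{j-c}$. Let $\gamma_1\in G$ arise from $\prod\eta_i(t_i)$ by putting $t_i=b_i$, and set $\gamma'=\gamma\gamma_1^{-1}$. By \eqref{cocycle},
\begin{equation}\label{factor}
\gamma'\equiv1\bmod\m^{j'},\qquad\Delta(\gamma)-\Delta(\gamma')\equiv\sum b_i^q\eps_i\bmod\m^{(q+1)(j-c)}.
\end{equation}
For $q=\infty$ the second congruence is replaced by $\Delta(\gamma)=\Delta(\gamma')$.

\textit{Step 2:} For $q\le q_0$ in $\cQ$ we prove three statements about all sequences satisfying \eqref{near}.
\begin{itemize}
\item[$(a_q)$] If $\ord\Delta(\gamma)\gtrsim qj$, there are $\delta'\in V_q$ and a representative $\eps\in T_q$ of $\theta_q(\delta')$ with $\ord(\delta-\delta')\gg j$ and $\ord(\Delta(\gamma)-\eps)\gg qj$.
\item[$(b_q)$] If $\ord\Delta(\gamma)\gg qj$, then $\delta\in V_{q+1}+\m^{\gg j}L$.
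\item[$(c_q)$] Let $\ord\Delta(\gamma)\ge n\to\infty$. If $q=q_0$ or $pqj\gg n$, then $\Delta(\gamma)\in T_q+\m^{\gg n}M$.
\end{itemize}
Statement $(a_1)$ is Taylor's formula, and $(c_{q_0})$ is the proposition.

$(a_q)\Rightarrow(b_q)$. We have $\ord\eps\gg qj$. By Lemma \ref{AR}.2, $\theta_q(\delta')\in\theta_q(\m^{\gg j}V_q)$. The claim follows since $\ker\theta_q=V_{q+1}$.

$(a_q),(b_q)\Rightarrow(c_q)$. By $(b_q)$ there is a constant $c_1$ such that, for any single element $1+\delta$ and any $l\ge c_1$,
\[\delta\in\m^lL\ \text{ and }\ \ord\Delta(1+\delta)\ge ql+c_1\quad\Longrightarrow\quad\delta\in V_{q+1}+\m^{l+1}L.\]
Otherwise a sequence of counterexamples would contradict $(b_q)$. The module $V_{q+1}$ equals $V_{pq}$ if $q<q_0$, and $V_\infty$ if $q=q_0$. Apply Step 1 with this module for $l=j,j+1,\dots$, raising the order from $l$ to $l+1$, as long as $ql+c_1\le n$. Each step changes $\Delta$ by an element of order $\ge pq(j-c)\gg n$ in the first case, and not at all in the second. We reach $\gamma'\equiv1$ modulo $\m^{j'}$, where $j'=\lfloor(n-c_1)/q\rfloor$, with $\ord(\Delta(\gamma)-\Delta(\gamma'))\gg n$. Now apply $(a_q)$ to $\gamma'$ and $j'$.

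$(b_q),(c_q)\Rightarrow(a_{pq})$ for $q<q_0$. Let $\ord\Delta(\gamma)\gtrsim pqj$. By $(b_q)$, Step 1 applies to $V_{pq}$ with some $j'\gg j$. By \eqref{factor}, $\ord\Delta(\gamma')\gtrsim pqj$. Applying $(c_q)$ to $\gamma'$ and $j'$ gives $\eps'\in T_q$ with $\ord(\Delta(\gamma')-\eps')\gg pqj$. Take $\delta'=\sum b_i\delta_i$ and $\eps=\eps'+\sum b_i^{pq}\eps_i$.
\end{proof}

The main result of this section plays the role of the theorem of Hauser and M\"uller \cite{HM89} that a complex analytic family with isomorphic fibres over a reduced base is trivial.

\begin{Theorem}\label{necessary}
There is $q\in\cQ$, depending only on $F$, with the following property. Let $\cF$ be a deformation of $F$ such that $\cF(b)\in GF$ for all tuples $b$ in $P$ of sufficiently high order, and let $\p\ne\m$. Then $\cF(t^q)$ is trivial at $\p$. If $\kappa(\p)$ has characteristic $0$, or if $[K:K^p]=\infty$, then $\cF$ itself is trivial at $\p$.
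\end{Theorem}

\begin{proof}
If $p=0$ put $q=1$. Otherwise choose $k\ge1$ such that $p^k$ kills the $p$-power torsion of $M/T_1$. Since $q_0T\subset T_1$, we have
\begin{equation}\label{ptors}
T\cap p^kM\subset T_1.
\end{equation}
Choose $N\ge k$ as in Lemma \ref{correct}.2 for $\fa=\id p$, this $k$, and all $n\le q_0$. Put $q=p^Nq_0$.

Let $\cG$ be $\cF(t^q)$, or $\cF$ in the two special cases. Fix $n$. Choose positive integer weights $\omega_i$ for the $t_i$ such that the monomials of degree $<n$ have distinct weights, smaller than those of all other monomials. For example, take $\omega_i=C+n^i$ with $C$ large. We remove the monomials of degree $<n$ in order of weight. Suppose that $w\notin\p$ and
\begin{equation}\label{lead}
\cG(wt)-\gamma F=\mu\eps+\text{terms of higher weight}.
\end{equation}
Put $q'=q(\mu)$.

\smallskip
{\bf Claim:} $\eps$ lies in $T_{q'}$ at $\p$.
\smallskip

Granting this, there are $w_1\notin\p$ and $\eta$ with $\Delta(\eta)=u^{q'}w_1^{\deg\mu}\eps+\cdots$. Replacing $(w,\gamma)$ by $(ww_1,\gamma(w_1t)\eta(\mu^{1/q'}))$ removes $\mu$ from \eqref{lead}. After finitely many steps the difference lies in $\id t^n$, as required.

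To prove the claim, number the variables so that the exponent $\nu$ of $t_1$ in $\mu$ is $q'\nu'$, with $\nu'$ a unit in $P$. We first show that
\begin{equation}\label{inT}
a^\nu\eps\text{ lies in $T$ at $\p$, for every }a\in P.
\end{equation}
Let $y\in\m$ and $j\to\infty$. In \eqref{lead} substitute $b_1=ay^{q_0j\omega_1}$ and $b_i=y^{q_0j\omega_i}$ for $i>1$. Let $e$ be $j$ times the weight of $\mu$. The columns $F'=\gamma(b)^{-1}\cG(wb)$ lie in $GF$, and
\[F'-F\equiv y^{q_0e}a^\nu\eps\mod\m^{q_0e+j-1}M.\]
By Proposition \ref{tangent}, $y^{q_0e}a^\nu\eps\in T+\m^{\gg q_0e}M$. Lemma \ref{AR}.4 gives \eqref{inT}. This proves the claim if $q'\ge q_0$. Assume now $q'<q_0$, so that $p>0$.

\smallskip
\noindent{\bf\textit{Case 1:}} $p\notin\p$. The claim follows from \eqref{inT} and $q_0T\subset T_1$.

\smallskip
\noindent{\bf\textit{Case 2:}} $p\in\p$ and $[K:K^p]=\infty$. Suppose the claim is false. For $l\in\cQ$ with $l\ge q'$ put
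\[C_l=\{b\in P^{(q')}\mid b\eps\in T_l\}.\]
Then $C_{q'}\subset\p$. For $l>q'$ the quotient $C_l/C_{l/p}$ embeds in $T_l/T_l^-$, so it is finitely generated over $P^{(l)}$. Hence the image of $C_{q_0}$ in $\kappa=\kappa(\p)$ spans a finite dimensional space over $\kappa^{pq'}$. By \eqref{inT} this space contains $a^{\nu'q'}$ for all $a\in P$. Every element of $\kappa$ is the product of some $a^{\nu'}$ and a $p$-th power. So the space is $\kappa^{q'}$, and $[\kappa:\kappa^p]<\infty$.

But $\kappa$ is finite over the fraction field $\kappa_0$ of a power series ring over $K$. Thus $[\kappa:\kappa^p]=[\kappa_0:\kappa_0^p]\ge[K:K^p]$, a contradiction.

\smallskip
\noindent{\bf\textit{Case 3:}} $\cG=\cF(t^q)$. Let $v$ be a new parameter of weight $\omega_1$, and let $\sigma$ be the substitution $t_1\mapsto t_1+v$. Since $(t_1+v)^q\equiv t_1^q$ modulo $\id{p^N,v^{q_0}}$, the series $\cG(wt)$ is fixed by $\sigma$ modulo this ideal. By \eqref{lead},
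\[\Delta(\gamma^{-1}\sigma(\gamma))\equiv(\mu-\sigma(\mu))\eps\]
modulo $p^N$, $v^{q_0}$ and terms of higher weight. The monomial $\mu'=\mu t_1^{-q'}v^{q'}$ has $q(\mu')=q'$. Its coefficient is $-\binom{\nu}{q'}\eps$, and $\binom\nu{q'}$ is a unit. Proposition \ref{structure}.3, applied over $\Lambda/p^N\Lambda$, yields $\eta\in\Gamma_u$ with
\[\Delta(\eta)\equiv u^{q'}\eps\mod\id{p^N,u^{q'+1}}.\]
By the choice of $N$ there is $\eps'\in T_{q'}$ with $\eps-\eps'\in p^kM$. By \eqref{inT} and \eqref{ptors}, $w_1^{q_0}(\eps-\eps')\in T_1$ for some $w_1\notin\p$. This proves the claim.
\end{proof}

\section{Contact equivalence of ideals in a complete local ring}\label{s4}

We now take for $F$ the column $(h,f)$. For $g\in\m P^m$ we have
\[R/\id g\cong R/I\quad\Longleftrightarrow\quad(h,g)\in GF,\]
as in \cite[Proposition 4.3]{GP19}. Indeed, an isomorphism lifts to an automorphism of $P$, because the images of the $x_i$ can be lifted so as to form a basis of $\m/(\m^2+\m_\Lambda P)$. Moreover, two columns of equal length generating the same ideal of a local ring differ by an invertible matrix \cite[Lemma 4.2]{GP19}.

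\begin{proof}[Proof of Theorem \ref{A}]
For $1\Rightarrow2$ apply Theorem \ref{necessary} to $(h,f_t)$.

Assume 2. Let $c$ be as in Proposition \ref{small}, and let $y_1,\dots,y_d$ generate $\m$. If $g-f$ has sufficiently high order, then $g=f+\sum y_i^{c+2q}v_i$ with $v_i\in P^m$. By 2 and Proposition \ref{small}, the deformation $(h,f+\sum t_i^qy_i^cv_i)$ is trivial. Putting $t_i=y_i^2$ gives $(h,g)\in GF$.
\end{proof}

\begin{Remark}
For $q=1$ it suffices to test $f+t$, since all deformations arise from it by substitution. If $\Lambda=K$, $p>0$ and $[K:K^p]<\infty$, one deformation suffices for each $q$ for the same reason. It is $f+\sum a_\alpha t_\alpha^q$, where the $a_\alpha$ form a basis of $P$ over $P^{(q)}$ and each $t_\alpha$ is an $m$-tuple of parameters.
\end{Remark}

We write $V_n(h)$ for the modules of section \ref{s2} formed with the column $h$. The integrable derivations of $R$ are exactly the $\sum\xi_i\,\partial/\partial x_i$ with $(B,\xi)\in V_\infty(h)$ for some $B$.

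\begin{Proposition}\label{tjurina}
The deformation $f+t$ is trivial at $\p$ if and only if the module $R^m/(IR^m+\IDer(R)f)$ vanishes at $\p$.
\end{Proposition}

\begin{proof}
Let $e_1,\dots,e_m$ be the standard basis. Suppose that $a\notin\p$ kills the module. For each $i$ write $ae_i=C_ih+B_if+\Jac(f)\xi_i$, where $\xi_i$ defines an integrable derivation. Take a lift fixing $h$, with matrix $U_i$, and replace its matrix by $\left(\begin{smallmatrix}U_i&0\\uC_i&1+uB_i\end{smallmatrix}\right)$. This gives $\gamma_i\in\Gamma_u$ with $\gamma_iF=(h,f+uae_i+\cdots)$. Then
\[\Big(\prod\gamma_i(t_i)\Big)F=(h,f+at+\Psi),\qquad\Psi\in\id t^2P[[t]]^m.\]
After $t\mapsto at$ the second block becomes $f+a^2(t+\Psi')$, with $\Psi'\in\id t^2P[[t]]^m$. The substitution $t\mapsto t+\Psi'$ is invertible, so $(h,f+a^2t)$ is trivial.

Conversely, let $f+t$ be trivial at $\p$. By Proposition \ref{stable} there is $n\ge2$ with $V_n(h)=V_\infty(h)$. Let $N\ge1$ be given by Lemma \ref{correct}.2 for the column $h$, this $n$, $\fa=\id f$ and $k=1$. Choose $w\notin\p$ and $\gamma$ with $\gamma F\equiv(h,f+wt)$ modulo $\id t^{N+n}$.

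Fix $i$. The element $\gamma(t+ue_i)\gamma^{-1}=1+(B,\xi)$ is $\equiv1$ modulo $u$. Modulo $\id{t,u}^{N+n}$ it sends $(h,f+wt)$ to $(h,f+wt+wue_i)$. Apply the $P[u]$-algebra map
\[P[[t,u]]\to P_w[u]/(\fa^N+\id{u^n}),\qquad t\mapsto-f/w-ue_i.\]
We obtain $\bar\xi\in uP_w[u]^s$ with
\[h({\bf x}+\bar\xi)\equiv0,\qquad f({\bf x}+\bar\xi)\equiv w({\bf x}+\bar\xi)\,(f/w+ue_i)\mod\id h+\fa^N+\id{u^n}.\]
In particular the coefficient $\bar\xi_1$ of $u$ satisfies $\Jac(f)\bar\xi_1\equiv we_i$ modulo $\id{h,f}$.

Replace $u$ by $w^Cu$ with $C$ large. Then $\bar\xi$ comes from some $\xi'\in uP[u]^s$ with $h({\bf x}+\xi')\equiv(1+uB')h$ modulo $\fa^N+\id{u^n}$, for a matrix $B'$ over $P[u]$. By the choice of $N$, the coefficient $\xi'_1$ is congruent modulo $\fa$ to the vector of an integrable derivation $\partial$. Thus $\partial f\equiv w^{C+1}e_i$ modulo $IR_w^m$. This holds for each $i$, so the module vanishes at $\p$.
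\end{proof}

The sufficient condition is proved by the usual successive approximation.

\begin{Proposition}\label{bound}
If $\tau=\tau_R(I)<\infty$ and $I\ne0$, then $I$ is embedded $(2\tau-o+2)$-determined, where $o=\ord(I)$ is computed in $R$.
\end{Proposition}

\begin{proof}
We have $\tau\ge o-1$, since $IR^m+\IDer(R)f\subset\m^{o-1}R^m$. Let $g-f\in\m^nR^m$ with $n\ge2\tau-o+3$. Then $g-f=Bf+\sum b_i\partial_if$, where the $\partial_i$ are integrable and the $b_i$ and the entries of $B$ lie in $\m^{n-\tau}\subset\m^2$. Compose lifts of the $\partial_i$ fixing $h$, in separate parameters $t_i$, and put $t_i=b_i$. This gives an automorphism $\phi$ of $R$ with $\phi({\bf x})\equiv{\bf x}+\sum b_i\partial_i{\bf x}$ modulo $\m^{2(n-\tau)}$. By Taylor's formula,
\[(1+B)\phi(f)-g\in\m^{2(n-\tau)+o-2}R^m\subset\m^{n+1}R^m.\]
Replace $g$ by $\phi^{-1}((1+B)^{-1}g)$ and repeat. The compositions converge.
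\end{proof}

If $I=0$ and $\tau_R(I)<\infty$, then $R$ is Artinian and finite embedded determinacy is obvious.

In the next lemma, $p$-th powers are used to choose values and derivatives independently. This device is taken from Poonen \cite{Po04}.

\begin{Lemma}\label{bertini}
Let $p>0$ and assume {\rm(H)}. For each $N\ge1$ there is $g\in f+\m^NR^m$ such that $R^m/(\id gR^m+\IDer(R)g)$ vanishes at all primes $\p\ne\m$ containing $p$.
\end{Lemma}

\begin{proof}
All primes in this proof contain $p$. Let $\partial_1,\dots,\partial_n$ generate $\IDer(R)$, and put $da=(\partial_1a,\dots,\partial_na)$. Let $X$ be the set of primes with $\dim R/\p>m$.

We first make $dg_1,\dots,dg_m$ linearly independent modulo each $\p\in X$. Suppose this is done for $g_1,\dots,g_i$, with $0\le i<m$. Let $W_j(\p)\subset\kappa(\p)^n$ be spanned by $dg_1,\dots,dg_i,dx_{j+1},\dots,dx_s$. We construct $a_0=f_{i+1}$ and $a_j=a_{j-1}+b_j^px_j$, with $b_j\in\m^N$, such that for $\p\in X$
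\begin{equation}\label{basic}
da_j\in W_j(\p)\quad\Longrightarrow\quad\dim W_j(\p)\ge\dim R/\p-m+i.
\end{equation}
For $j=0$ this follows from (H). Assume it for $j-1$. Consider the $\p\in X$ for which $da_{j-1}\in W_{j-1}(\p)$ and equality holds. Each is minimal in one of the constructible sets $\{da_{j-1}\in W_{j-1},\ \dim W_{j-1}=e\}$, so there are finitely many.

We have $da_j\equiv da_{j-1}+b_j^pdx_j$ modulo $p$. Hence \eqref{basic} can fail only at these primes, and only if $dx_j\notin W_j(\p)$. At each such prime it fails for at most one residue of $b_j$. Choose an element of $\m^N$ outside these primes. Its powers have distinct residues modulo each of them, so some power serves as $b_j$. Since $\dim W_s(\p)=i$, we may take $g_{i+1}=a_s$.

The closed set $Z$ of primes at which the $dg_i$ are dependent now has dimension $\le m$. It is unchanged if $p$-th powers are added to the $g_i$. In the same way as above, add to each $g_i$ in turn the $p$-th power of an element of $\m^N$, so that $g_i$ avoids the minimal primes $\ne\m$ of $Z\cap V(g_1,\dots,g_{i-1})$. Then $Z\cap V(g)\subset\{\m\}$, which is the assertion.
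\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Propositions \ref{tjurina} and \ref{bound} give $4\Leftrightarrow3\Rightarrow2$ and the bound, and $2\Rightarrow1$ is clear. If $p=0$ or $[K:K^p]=\infty$, then $1\Rightarrow4$ follows from Theorem \ref{necessary}.

Assume now $p>0$, (H) and 1. Let $c$ be as in Proposition \ref{small}. Fix $\p\ne\m$, $y\in\m\smallsetminus\p$ and $n$. For large $N$ take $g$ as in Lemma \ref{bertini}, lifted to $f+\m^NP^m$. Then $(h,g)\in GF$, and $\id g$ is finitely contact determined. The deformation $g+t$ is trivial at every non-maximal prime. At those containing $p$ this follows from Proposition \ref{tjurina}, and at the others from Theorem \ref{necessary}.

Since $c$ depends only on the orbit, there is $\gamma\in\Gamma_t$ with $\gamma(h,g)=(h,g+y^ct)$. Therefore
\[\gamma F\equiv(h,f+y^ct)\mod\m^{N-n}+\id t^n.\]
Modulo $\id t^n$ this is a finite polynomial system in the coefficients of $\gamma$. The system does not depend on $N$, so by Theorem \ref{SAP} it has an exact solution. As $n$ was arbitrary, $f+t$ is trivial at $\p$.
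\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $R$ be smooth at $\p$, with $c$ local equations $h'$, which we may take in $P$. Let $n\ge2$ satisfy $V_n(h)=V_\infty(h)$. The map $\Jac(h'):P_\p^s\to P_\p^c$ is onto. So $h'({\bf x}+\xi)\equiv h'$ modulo $u^n$ can be solved order by order with $\xi\in uP_\p[u]^s$, and the coefficient of $u$ can be any prescribed vector of $\ker\Jac(h)$ modulo $\p$. Rescaling $u$ to clear denominators gives an element of $V_n(h)$.

Thus the integrable derivations span this kernel, and $r(\p)=s-c$. Since $P$ is regular, $\dim R/\p\le\dim P-c\le s+1-c$. This proves the first assertion. If $\p\supset I$, the module in Proposition \ref{tjurina} vanishes at $\p$ exactly when $\Jac(f)$ maps this kernel onto $\kappa(\p)^m$. That is the rank condition, so Theorem \ref{B} gives the rest.
\end{proof}

We finish with the example which proves Theorem \ref{D}.

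\begin{Example}
Let $\Lambda=K$ with $p>0$ and $[K:K^p]<\infty$. Choose a basis $a_1=1,a_2=z,\dots,a_n$ of $K[[z]]$ over its subring of $p$-th powers. For $k\in\{1,p+1\}$ put
\begin{gather*}
A=K[[z,y]],\qquad S=A[[v,w_1,\dots,w_n]],\qquad\n=\id{v,w_1,\dots,w_n},\\
H=\sum a_iw_i^p+y^kv^p,\qquad\fc=HS+\n^{p+1},\qquad R=A+\fc,\qquad I=yR.
\end{gather*}
The ring $S$ is finite over $A[[v^{p+1},w_1^{p+1},\dots,w_n^{p+1}]]\subset R$. So $R$ is a complete Noetherian local domain. Its normalization is $S$ and its conductor is $\fc$.

\smallskip
(a) {\it $I$ is contact $1$-determined, and embedded $1$-determined if $k=1$.} Let $g\equiv y$ modulo $\m^2$. After multiplication by a unit of $A$ we have $g=y-\beta(z)+\psi$, with $\beta\in z^2K[[z]]$ and $\psi\in\fc$. The automorphism $y\mapsto y+\psi$ of $S$ is the identity modulo $\fc$, so it preserves $R$. We may therefore assume $\psi=0$.

Since $S/R$ is free over $A$, the ring $R/gR$ embeds in $S/gS=K[[z,v,w]]$. Its image is
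\[K[[z]]+\Big\langle\sum a_iw_i^p+\beta^kv^p\Big\rangle+\n^{p+1}.\]
Write $\beta^k=\sum a_ib_i^p$. The substitution $w_i\mapsto w_i+b_iv$ maps $R/yR$ onto this ring. If $k=1$, the same substitution together with $y\mapsto y-\beta$ fixes $H$. It then gives an automorphism of $R$ sending $y$ to $g$.

\smallskip
(b) {\it $\tau_R(I)=\infty$.} Extend a $K$-derivation $\partial$ of $R$ to the fraction field. For $b\in S$ we have $v^{2p}\partial b=\partial(v^{2p}b)\in S$, and likewise $w_1^{2p}\partial b\in S$. As $S$ is factorial, $\partial S\subset S$. Hence $\partial$ preserves the conductor, and
\[\partial H=\sum\partial(a_i)w_i^p+y^{k-1}\partial(y)v^p\in\fc.\]
The coefficient of $v^p$ shows that $\partial y\in yS+\n$. So $R/(I+\IDer(R)y)$ maps onto $K[[z]]$.

\smallskip
(c) {\it For $k=p+1$, $I$ is not finitely embedded determined.} An automorphism $\phi$ of $R$ extends to $S$ and preserves $\fc$ and $\n=\sqrt\fc$. It induces an automorphism $\bar\phi$ of $A=S/\n$, and $\phi(H)\equiv cH$ modulo $\n^{p+1}$ for a unit $c\in A$. Let $E$ be the $A^{(p)}$-module spanned by the coefficients $a_1,\dots,a_n,y^k$ of $H$. The coefficients of $\phi(H)$ arise from their images under $\bar\phi$ by an invertible matrix of $p$-th powers. Hence $\bar\phi(E)=cE$.

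Consider the ideal of $A$ generated by the $3\times3$ determinants with rows $(b,\partial b/\partial z,\partial b/\partial y)$, $b\in E$. It is unchanged when $E$ is multiplied by a unit, and its formation commutes with automorphisms. It equals $\id{y^p}$, as one sees from $1,z,y^{p+1}\in E$ and $\partial E/\partial y\subset\id{y^p}$. So $\bar\phi$ preserves $\id y$, and no automorphism of $R$ maps $I$ to $\id{y+z^N}$, for any $N$.
\end{Example}

\end{document}
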